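\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{result}{Result}[section]
\newtheorem{lem}[result]{Lemma}
\newtheorem{prp}[result]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[result]{Remark}
\newtheorem*{defn}{Definition}

\title{A spherical construction for the triangle removal lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hunter proved that the triangle removal lemma requires
$\delta\le\ep^{(C-o(1))\log_2(1/\ep)}$, where $C=\frac{1}{4\log_2(4/3)}$.
We give a short proof which uses neither additive combinatorics nor lattice
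points. Take random points on a sphere, join two of them when their angle lies
in a narrow window just below $120^\circ$, and discard the triangles which share
an edge. The main step is an integral over a small rhombus.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{triangle removal lemma} (TRL), which goes back to Ruzsa and
Szemer\'edi \cite{RS}, reads as follows.

\begin{lem}[Triangle Removal Lemma]
Given $\ep>0$, there is a $\delta>0$ such that, for all $n$, any $n$-vertex graph
with fewer than $\delta n^3$ triangles can be made triangle-free by deleting
fewer than $\ep n^2$ edges.
\end{lem}

\noindent Write $\delta(\ep)$ for the supremum of the admissible $\delta$. Fox
\cite{fox} bounded $1/\delta(\ep)$ from above by a tower of twos of height
$O(\log(1/\ep))$. The known lower bounds are only quasipolynomial, and they are
obtained through the following quantity.

\begin{defn}
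Let $\eta(n)$ be the largest value of $e(G)/n^2$ among $n$-vertex graphs $G$ in
which each edge lies in exactly one triangle.
\end{defn}

Several constructions give a family of bounds
\[\eta(n)\gg D^{-O(1)}\beta^{D}n^{-2/D},\]
where $D$ is a dimension which one then optimizes. Behrend's progression-free
sets \cite{behrend} give $\beta=1/2$. Green's corner-free sets \cite{green},
which built on work of Linial and Shraibman \cite{LS}, give $\beta=3/4$. Hunter
\cite{hunter} reached $\beta=\sqrt{3/4}$ by using the lattice points of a ball
in place of those of a box. The purpose of this note is to give a simpler proof
of Hunter's result, in a marginally stronger form.

\begin{thm}\label{range}
For all integers $D\ge1$ and $n\ge(3D)^{D+2}$,
\begin{equation}\label{range bound}
\eta(n)\gg D^{-1}(3/4)^{D/2}\,n^{-2/(D+2)}.
\end{equation}
Consequently,
\begin{equation}\label{optimized}
\eta(n)\ge 2^{-(2\sqrt{\log_2(4/3)}+o(1))\sqrt{\log_2 n}}.
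\end{equation}
\end{thm}

\noindent Since $(3D)^{D+2}\le(2D)^{6D}$, applying Eq.~\ref{range bound} with
$3n$ vertices recovers \cite[Theorem~1]{hunter}, which asserts that
$\eta(3n)\gg D^{-O(1)}(3/4)^{D/2}n^{-2/D}$ for $n>(2D)^{100D}$. For the TRL we
obtain \cite[Theorem~2]{hunter}.

\begin{thm}\label{main}
As $\ep\to0$, we have $\delta(\ep)\le\ep^{(C-o(1))\log_2(1/\ep)}$, where
$C=\frac{1}{4\log_2(4/3)}$.
\end{thm}

\begin{rmk}
This is the same constant as in \cite{hunter}. Its value is $0.602\ldots$; the
decimal $1.6601$ printed next to the formula there is the value of $1/C$.
\end{rmk}

Hunter's proof has four parts: a reduction to corner-free sets, a Behrend-type
coloring, an estimate for the probability that a ball contains the sum of two of
its points, and a transfer of that estimate to $\mathbb{Z}^D$. Shorter versions
of the last two steps appear, for a different problem, in a recent paper of
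Goenka \cite{goenka}. We bypass all four. Our graph is a random geometric graph,
and it suffices to estimate its edge density and its codegrees.

The idea of joining random points on a sphere at an angle close to $120^\circ$
is due to Gowers and Janzer \cite{GJ}. They allow inner products in a window
centered at $-1/2$, and delete vertices which are too close together. Their
estimates lose factors exponential in the dimension, and give
$\eta(n)\ge e^{-O(\sqrt{\log n})}$ with an unspecified constant. What is new
here is the choice of window: we move it away from $-1/2$, and make its length
only $1/D$ times its distance from $-1/2$. All edges then have the same codegree
up to an absolute constant, so that a standard deletion argument costs only a
constant factor.

\subsection{Notation}

We write $f\gg g$ or $g=O(f)$ if $|g|\le Kf$ for an absolute constant $K$; in
particular, $K$ never depends on $D$. The Euclidean norm is denoted by
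$|\cdot|$. We let $S$ be the unit sphere in $\R^{D+2}$, with its uniform
probability measure, and we put $\lambda:=\log_2(4/3)$.

\section{Reductions}

Consider a graph whose vertex set is $S$, given by a measurable symmetric
adjacency relation. Its \textit{density} is the probability that two independent
random points are adjacent. The \textit{codegree} of an edge $xy$ is the
probability that a random point is adjacent to both $x$ and $y$.

The next lemma is a routine use of sampling and deletion (compare \cite{FL},
where such an argument is used for arithmetic triangles).

\begin{lem}\label{sampling}
Let $n\ge3$. Suppose that some graph on $S$ has density $\rho$, and that each of
its edges has codegree between $\frac{1}{400n}$ and $\frac{1}{100n}$. Then
$\eta(n)\gg\rho$.
\end{lem}

\begin{proof}
Choose $x_1,\dots,x_n\in S$ independently at random, and let $G$ be the graph on
$\{1,\dots,n\}$ in which $ij$ is an edge when $x_i$ and $x_j$ are adjacent. Call
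a triangle of $G$ \textit{isolated} if it shares no edge with another triangle.

A given triple forms a triangle with probability at least $\rho/(400n)$.
Condition on its three points, assuming that they do. The probability that some
other $x_i$ is adjacent to two of them is at most
$3n\cdot\frac{1}{100n}<\frac12$. So the expected number of isolated triangles is
at least $\binom n3\frac{\rho}{800n}\gg\rho n^2$. Fix an outcome with at least
this many, and keep only the edges of the isolated triangles. Each remaining edge
lies in exactly one triangle.
\end{proof}

We also record the usual passage from $\eta$ to $\delta$.

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{range}]
If $\eta(n)\ge3\ep$, then some $n$-vertex graph has at least $\ep n^2$
edge-disjoint triangles, but fewer than $n^2$ triangles in all. Hence
$\delta(\ep)\le1/n$.

Fix $0<\gamma<1$, and set $L:=\log_2(1/\ep)$ and
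$n:=\lfloor2^{(1-\gamma)CL^2}\rfloor$. As $C=1/(4\lambda)$,
Eq.~\ref{optimized} gives $\eta(n)\ge\ep^{\sqrt{1-\gamma}+o(1)}\ge3\ep$ for small
$\ep$. Thus $\delta(\ep)\le1/n\le2\ep^{(1-\gamma)CL}$, and $\gamma$ was arbitrary.
\end{proof}

\section{The construction}

Fix $D\ge1$ and $n\ge(3D)^{D+2}$, and define $t>0$ by $(3t)^{D/2+1}=D/n$. Then
$n^{-2/(D+2)}\le3t\le Dn^{-2/(D+2)}$, so
\begin{equation}\label{size of t}
\tfrac13\,n^{-2/(D+2)}\le t\le\tfrac{1}{27D}.
\end{equation}
For $x,y\in\R^{D+2}$, put $w(x,y):=1+2\ip xy$. For unit vectors, this vanishes
exactly when their angle is $120^\circ$. Let $\Gamma$ be the graph on $S$ in
which $x$ and $y$ are adjacent when
\[w(x,y)\in J:=[\,t,\ t+t/D\,].\]
Note that $J\subset[0,2t]$, and so adjacent points satisfy
$-1/2\le\ip xy\le0$. The following is proved in Subsection~\ref{computation}.

\begin{prp}\label{estimates}
The graph $\Gamma$ has density at least $\frac{t}{4D}(3/4)^{D/2}$, and each of
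its edges has codegree between $\frac{1}{400n}$ and $\frac{1}{100n}$.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{range}]
Lemma~\ref{sampling} and Proposition~\ref{estimates} give
$\eta(n)\gg\frac tD(3/4)^{D/2}$, and Eq.~\ref{range bound} follows from
Eq.~\ref{size of t}. For Eq.~\ref{optimized}, take
$D=\lceil2\sqrt{(\log_2n)/\lambda}\,\rceil$, which satisfies $n\ge(3D)^{D+2}$
when $n$ is large. Both $(3/4)^{D/2}$ and $n^{-2/(D+2)}$ are then
$\gg2^{-\sqrt{\lambda\log_2n}}$, while $D=2^{o(\sqrt{\log n})}$.
\end{proof}

\subsection{The computation}\label{computation}

We use one classical fact. The orthogonal projection $p$ of a random point of $S$
to a fixed subspace of dimension $k\in\{1,2\}$ has a density function
\begin{equation}\label{projection}
c_k\,(1-|p|^2)^{(D-k)/2}\quad\text{on }\{|p|<1\},\qquad\text{where }
c_1\ge\frac12\text{ and }c_2=\frac{D}{2\pi}.
\end{equation}
Indeed, the slice above $p$ of the ball of radius $r$ has volume proportional to
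$(r^2-|p|^2)^{(D+2-k)/2}$, and differentiating at $r=1$ gives the stated shape.
The values of $c_k$ come from the total mass being $1$: we have
$\int_{-1}^1(1-u^2)^{(D-1)/2}\,du\le2$ and
$\int_0^12\pi u(1-u^2)^{D/2-1}\,du=2\pi/D$.

\begin{proof}[Proof of Proposition~\ref{estimates}]
Fix $x\in S$. A random point $y$ is adjacent to $x$ when $\ip xy$ lies in a
certain subinterval of $[-1/2,0]$ of length $t/(2D)$. By Eq.~\ref{projection} with
$k=1$, this has probability at least $\frac{t}{2D}\cdot\frac12(3/4)^{D/2}$, which
is the first claim.

Now fix an edge $xy$. Write $a:=\ip xy\in[-1/2,0]$, and let $P$ be the plane
spanned by $x$ and $y$. A point of $S$ is adjacent to both $x$ and $y$ exactly
when its projection to $P$ lies in the rhombus
\[R:=\{p\in P:\ w(x,p)\in J,\ w(y,p)\in J\},
\qquad\text{which has area }\frac{(t/D)^2}{4\sqrt{1-a^2}}.\]
We show that the density function in Eq.~\ref{projection} is nearly constant on
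$R$. Given $p\in R$, put $s:=x+y+p\in P$. Expanding $|s|^2$ gives
\begin{equation}\label{identity}
1-|p|^2=w(x,y)+w(x,p)+w(y,p)-|s|^2.
\end{equation}
The last term is negligible. Indeed, $\ip sx=\frac12(w(x,y)+w(x,p))$ lies in
$J\subset[0,2t]$, and so does $\ip sy$. The form $\ip sx^2+\ip sy^2$ on $P$ has
eigenvalues $1\pm a\ge1/2$, so by Eq.~\ref{size of t},
\[|s|^2\le2\big(\ip sx^2+\ip sy^2\big)\le16t^2\le t/D.\]
The other three terms on the right of Eq.~\ref{identity} lie in $J$. Therefore
\[e^{-1/D}\le1-\frac{1}{3D}\le\frac{1-|p|^2}{3t}\le1+\frac1D\le e^{1/D}.\]
In particular, $R$ lies in the open unit disc. Since $|D/2-1|\le D/2$, we also
see that $(1-|p|^2)^{D/2-1}$ is within a factor $e^{1/2}$ of $(3t)^{D/2-1}$
throughout $R$. By Eq.~\ref{projection} with $k=2$, the codegree of $xy$ is thus
within a factor $e^{1/2}$ of
\[\frac{(t/D)^2}{4\sqrt{1-a^2}}\cdot\frac{D}{2\pi}(3t)^{D/2-1}
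=\frac{(3t)^{D/2+1}}{72\pi D\sqrt{1-a^2}}=\frac{1}{72\pi n\sqrt{1-a^2}}.\]
As $195<72\pi\sqrt{1-a^2}<227$ and $e^{1/2}<1.65$, the codegree lies between
$\frac{1}{400n}$ and $\frac{1}{100n}$.
\end{proof}

\section{Conclusion}

Each factor of Eq.~\ref{range bound} can be read off from the construction. The
factor $(3/4)^{D/2}=\sin^D(120^\circ)$ measures how rarely two random directions
meet at the required angle. The factor $n^{-2/(D+2)}$ is essentially the distance
from the window to $-1/2$, which is set so that an edge has a small constant
number of common neighbors on average. The factor $D^{-1}$ is the relative length
of the window. It is needed because the right side of Eq.~\ref{identity} gets
raised to the power $D/2-1$.

\subsection{Final thoughts}

Our graphs carry no additive structure, so the argument says nothing about the
auxiliary results on progression-free sets in \cite{hunter}.

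One could try to replace the equilateral triangle by another coplanar triple of
unit vectors, using a separate window for each side. But among three lines
through the origin of a plane, some two meet at an angle of at most $60^\circ$,
so one of the three sines is at most $\sqrt3/2$. This suggests, although it does
not prove, that a better constant $C$ will need more than a change of angles.

\begin{thebibliography}{9}

\bibitem{behrend} F. A. Behrend, \textit{On sets of integers which contain no
three terms in arithmetical progression,} Proc. Natl. Acad. Sci. USA \textbf{32}
(1946), 331--332.

\bibitem{fox} J. Fox, \textit{A new proof of the graph removal lemma,} Ann. of
Math. \textbf{174} (2011), 561--579.

\bibitem{FL} J. Fox and L. M. Lov\'asz, \textit{A tight bound for Green's
arithmetic triangle removal lemma in vector spaces,} Adv. Math. \textbf{321}
(2017), 287--297. \url{https://arxiv.org/abs/1606.01230}

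\bibitem{goenka} R. Goenka, \textit{On the number of triangles in
$K_{1,2,2}$-free graphs,} preprint (November 2026).
\url{https://arxiv.org/abs/2611.35378}

\bibitem{GJ} W. T. Gowers and B. Janzer, \textit{Generalizations of the
Ruzsa--Szemer\'edi and rainbow Tur\'an problems for cliques,} Combin. Probab.
Comput. \textbf{30} (2021), 591--608. \url{https://arxiv.org/abs/2003.02754}

\bibitem{green} B. J. Green, \textit{Lower bounds for corner-free sets,} New
Zealand J. Math. \textbf{51} (2021), 1--2.

\bibitem{hunter} Z. Hunter, \textit{An improved construction for the triangle
removal lemma,} preprint (July 2025). \url{https://arxiv.org/abs/2507.05231}

\bibitem{LS} N. Linial and A. Shraibman, \textit{Larger corner-free sets from
better NOF exactly-$N$ protocols,} Discrete Analysis 2021:19, 9 pp.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, \textit{Triple systems with no six
points carrying three triangles,} in Combinatorics (Keszthely, 1976), Colloq.
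Math. Soc. J\'anos Bolyai \textbf{18} (1978), 939--945.

\end{thebibliography}

\end{document}
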